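\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Free curves, General curves and Pencils of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A standard way to construct a free curve in $\PP^2$ is to add lines to a given curve. We determine when this is possible for every curve of large degree $d$ that is very general in a family of codimension at most $d/1000$. If the union of such a curve with any number of lines is free, then more than half of the lines pass through one point, and all other singularities of the union are quasihomogeneous. Consequently, in every large degree there are irreducible curves that no set of lines makes free. There are also curves that stay far from free whatever lines are added. The proof combines eigenschemes, the rigidity of dense line configurations, and an isoperimetric inequality obtained by degenerating the curve to a union of lines.
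\end{abstract}
\maketitle

\section{Introduction}

A reduced curve $C\subset\PP^2$ is \emph{free} when the bundle of vector fields tangent to it is a sum of line bundles. Most curves are not free, but a curve may become free once further components are added. Vall\`es \cite{V} and Di Gennaro--Ilardi--Mir\'o-Roig--Schenck--Vall\`es \cite{DIMSV} take the new components from a pencil. Dimca--Ilardi--Pokora--Sticlaru \cite{DIPS} use only lines. Their work leads to a basic question:
\begin{center}
\emph{Can every irreducible plane curve be made free by adding lines?}
\end{center}
We show that the answer is no. For sufficiently general curves we give a necessary and sufficient condition, which involves only the singular points and the lines joining them to one point.

\subsection{Algebraic preliminaries}
We work over $\C$. Put $R=\C[x,y,z]$ and let $\delta_E$ be the Euler derivation. For a reduced curve $C=V(F)$, let $\Der(F)$ be the module of derivations $\delta$ with $\delta(F)\in(F)$, graded by the degree of the coefficients. Then $\Der(F)=R\delta_E\oplus\Der_0(F)$, where $\Der_0(F)$ consists of the derivations that kill $F$.

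\begin{dfn}[\cite{ADP}]
Let $\delta_1,\delta_2$ be the two elements of lowest degrees $a\le b$ in a minimal homogeneous generating set of $\Der_0(F)$. The \emph{type} of $C$ is $t(C)=a+b+1-\deg C$.
\end{dfn}

The coefficients of $\delta_1$ have no common factor, so $\delta_E,\delta_1,\delta_2$ are independent over $R$. They are dependent along $C$, and therefore
\begin{equation}\label{det}
\det(\delta_E,\delta_1,\delta_2)=FG,\qquad G\neq0,\quad \deg G=t(C).
\end{equation}
By Saito's criterion \cite{S2}, $C$ is free exactly when $t(C)=0$. The curves of type one are the plus-one generated curves, which include the nearly free ones.

A curve germ is \emph{quasihomogeneous} if it has a weighted homogeneous equation in some local coordinates. By \cite{S1}, this holds if and only if its equation belongs to its Jacobian ideal.

In this paper a \emph{field} is an algebraically closed subfield $k\subset\C$ of finite transcendence degree over $\Q$. Points and lines defined over $k$ are called $k$-points and $k$-lines.

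\begin{dfn}
Let $C_0=V(f)$ have degree $d$. We write $\kappa_k(C_0)$ for the codimension of the smallest subvariety of $\PP(R_d)$ that is defined over $k$ and contains $f$. We put $\kappa(C_0)=\kappa_{\overline\Q}(C_0)$.
\end{dfn}

A very general member of any irreducible family of codimension $c$ in $\PP(R_d)$ has $\kappa\le c$. The number $\kappa_k$ is invariant under changes of coordinates defined over $k$, and $\kappa_{k'}\le\kappa_k+\trdeg_kk'$ for $k\subset k'$.

\subsection{History and main results}
The effect on freeness of adding one component is described by addition--deletion theorems, see \cite{STY, Di2}. These do not decide our question, because the intermediate curves may be far from free.

The approach of \cite{DIPS} is to choose a point $P$ and add all the lines through $P$ that are not transverse to the curve. For $P$ off the curve the union is \emph{supersolvable}: projection from $P$ makes its complement a fibre bundle. The union is free when its singularities other than $P$ are quasihomogeneous \cite[Theorem 1.11]{DIPS}. It was conjectured that all supersolvable curves are free (\cite[Conjecture 1.10]{DIPS}, \cite[Conjecture 8.2]{Di3}), which would have given a positive answer. Dimca and Sticlaru found counterexamples \cite[Remark 3.11]{DS}. These show that particular sets of lines fail, but they do not exclude other sets.

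Our main result goes in the converse direction. For a general curve, the construction of \cite{DIPS} is the only way to get even close to freeness. We write $\overline{Pp}$ for the line through $P$ and $p$.

\begin{thm}\label{main}
Let $C_0$ be a curve of degree $d\ge10^{44}$ with $\kappa(C_0)\le d/1000$. Let $\cA$ be any finite set of lines, and suppose that $C=C_0\cup\cA$ has type $t\le d/1000$. Then there are a point $P$ and a nonzero form $G$ of degree $t$ with the following properties.
\begin{enumerate}
\item At least $(\deg C+1-t)/2$ lines of $\cA$ pass through $P$.
\item Let $p\in C\setminus\{P\}$ with $G(p)\ne0$. If $\overline{Pp}\notin\cA$, then $C$ is smooth and transverse to $\overline{Pp}$ at $p$. If $\overline{Pp}\in\cA$, then $C$, $C_0$ and $C_0\cup\overline{Pp}$ are quasihomogeneous at $p$.
\end{enumerate}
In particular, if $C$ is free, then \textup{(2)} applies to every point of $C$ other than $P$.
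\end{thm}

\begin{thm}\label{criterion}
A curve $C_0$ as in Theorem \ref{main} can be made free by adding lines if and only if there is a point $P$ such that $C_0\cup\overline{Pp}$ is quasihomogeneous at $p$ for every singular point $p\ne P$ of $C_0$.
\end{thm}

\begin{cor}\label{never}
In every degree $d\ge10^{44}$ there is an irreducible curve with exactly two singular points that cannot be made free by adding lines. For every $r\ge1$ and every sufficiently large $d$, there is an irreducible curve of degree $d$ whose union with any finite set of lines has type at least $r$.
\end{cor}

The difficulty is that the number of lines is not bounded in terms of $d$. Suppose that no point $P$ as in Theorem \ref{main} exists. Counting points of eigenschemes shows that the lines have many multiple points, both on $C_0$ and on each line. A rigidity theorem of Dvir--Garg--Oliveira--Solymosi then forces almost all the lines into two pencils. Finally, $C_0$ defines a correspondence between these pencils that almost preserves two large finite sets, and we show that a general curve cannot do this.

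\section{First Key Tool: Eigenschemes}

Let $\delta=P_1\partial_x+P_2\partial_y+P_3\partial_z$ be homogeneous of degree $e$. As in \cite{DIMSV}, its \emph{eigenscheme} $\Gamma_\delta$ is defined by the $2\times2$ minors of the matrix $(\delta_E,\delta)$. It is the zero scheme of the section of $T_{\PP^2}(e-1)$ induced by $\delta$. For a point $P$, viewed as a constant column, put
\[
T_P(\delta)=\det(\delta_E,\delta,P)\in R_{e+1}.
\]
For example, $T_{(0:0:1)}(\delta)=xP_2-yP_1$. The form $T_P(\delta)$ vanishes on $\Gamma_\delta$ and on every line through $P$ to which $\delta$ is tangent.

The next lemma collects known facts. Bounds as in (2) underlie addition--deletion. For (3), compare \cite{Di1} and \cite{P}.

\begin{lem}\label{eigen}
Let $C=V(F)$ be reduced and let $\delta\in\Der(F)$ have degree $e$.
\begin{enumerate}
\item Every singular point of $C$ lies in $\Gamma_\delta$.
\item A component of $C$ of degree $d'$ and geometric genus $g$ that is not contained in $\Gamma_\delta$ contains at most $d'(e-1)+2-2g$ singular points of $C$. For a line, this bound is $e+1$.
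\item If $T_P(\delta)\neq0$ for all $P$, then $C$ contains at most $3e$ lines, and at most $e+1$ of them pass through any one point.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The local flow of a vector field tangent to $C$ fixes the singular points, since they are isolated.

(2) Let $\nu$ be the normalization of the component. Then $\delta$ induces a nonzero rational section of $T\otimes\nu^*\cO(e-1)$, a line bundle of degree $2-2g+d'(e-1)$. The section is regular over the smooth points of $C$. On a branch at a singular point, choose a local coordinate $u$ of minimal order and a parameter $w$ with $u=w^m$. By (1), $\delta(u)$ has order at least $m$ on the branch. Hence $\delta(w)=\delta(u)/(mw^{m-1})$ is regular and vanishes at $w=0$.

(3) The lines of $C$ through $P$ divide $T_P(\delta)$, which gives the second bound. Every line of $C$ divides the determinant with rows $(\ell,\delta(\ell),\delta^2(\ell))$, where $\ell=x,y,z$. This determinant has degree $3e$, so it suffices to show that it is nonzero. If it vanishes, the integral curves of $\delta$ in $\PP^2$ are lines. Remove the divisorial part of $\Gamma_\delta$, so that the vector field has finitely many zeros. Two integral lines meet at a zero, so infinitely many of them pass through one point $P$. Then $T_P(\delta)=0$, contrary to the hypothesis.
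\end{proof}

\begin{lem}\label{local}
Let $uW=0$ be a reduced curve germ at the origin of the $(u,v)$-plane. It is quasihomogeneous if and only if some vector field $u\partial_u+h\partial_v$ is tangent to it. In that case every union of its branches is quasihomogeneous.
\end{lem}

\begin{proof}
Suppose that the germ is quasihomogeneous. In suitable coordinates all its branches are weighted homogeneous for the same positive weights, which gives the last assertion. The weighted Euler field sends $u$ to a unit times $u$. Dividing by this unit gives the required field.

Conversely, let $\theta=u\partial_u+h\partial_v$ be tangent to the germ. We may assume that $W=\prod_{j=1}^e(v-\phi_j(u))$, where the $\phi_j$ are Puiseux series of positive order. If $e\le1$, the germ is smooth or a node. Let $e\ge2$. Tangency means $u\phi_j'=h(u,\phi_j)$. Subtracting two of these equations and comparing leading terms gives $h_v(0)=\operatorname{ord}(\phi_1-\phi_2)>0$. Since $\theta(v-\phi_j)=h(u,v)-h(u,\phi_j)$, we have $\theta(uW)=KuW$ with $K(0)=1+eh_v(0)\ne0$. So $uW$ lies in its Jacobian ideal.
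\end{proof}

\section{Second Key Tool: Fields of Definition}

We compare two objects over a field of small transcendence degree. A general curve contains few points defined over the field. A dense arrangement has almost all of its points of multiplicity at least three defined over it.

\subsection{General curves}

\begin{lem}\label{general}
Let $C_0$ have degree $d\ge1000$, and suppose that $c=\kappa_k(C_0)\le d/500$.
\begin{enumerate}
\item $C_0$ is irreducible, and its geometric genus satisfies $2-2g\le3d-d^2+2c$.
\item The $k$-points of $C_0$ impose at most $c$ conditions on $R_d$.
\item Every line $L$ meets $C_0$ in at least $d-c-2$ distinct points. At most $c+2$ of these lie on $k$-lines other than $L$.
\end{enumerate}
\end{lem}

\begin{proof}
A closed subset of $\PP(R_d)$ that is defined over $k$ and contains $f$ has codimension at most $c$. This gives (2). It also gives irreducibility, since the reducible forms have codimension $d-1$. A family of integral plane curves of degree $d$ and geometric genus $g$ has dimension at most $3d+g-1$, by a theorem of Zariski (see \cite{H}). Hence $d(d+3)/2-c\le3d+g-1$, which proves (1).

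For (3), enlarge $k$ so that $L$ is a $k$-line. This raises $c$ by at most $2$. The forms whose restriction to $L$ is zero or has at most $d-j$ distinct roots have codimension $j$, which gives the first bound. The intersections of $L$ with other $k$-lines are now $k$-points. Since at most $d$ points impose independent conditions on $R_d$, the second bound follows as in (2).
\end{proof}

\subsection{Dense arrangements}
We use the planar case of the following rigidity theorem.

\begin{thm}[Dvir--Garg--Oliveira--Solymosi, {\cite[Theorem 4.1]{DGOS}}]\label{dgos}
Consider $N$ distinct points of $\C^2$ and a multiset of collinear triples of these points. Suppose that every point is in at least $q$ triples, that every pair is in at most $l$ triples, and that at most $q/2$ triples containing a given point lie on a given line. Let $\mathcal K\subset(\C^2)^N$ be the variety of configurations in which all these triples are collinear. If the given configuration is a nonsingular point of $\mathcal K$, then $\mathcal K$ has dimension at most $8lN/(4l+q)$ there.
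\end{thm}

The combinatorial hypotheses pass to a general point of any component of $\mathcal K$ through the given configuration, and that point is nonsingular. Since $\mathcal K$ is defined over $\Q$, \emph{the coordinates of the given points have transcendence degree at most $8lN/q$}, with no nonsingularity assumption.

For a set of lines, let $m_p$ be the number of them through $p$. Let $M_k$ be the set of points with $m_p\ge3$ that are not $k$-points.

\begin{prop}\label{rigid}
Let $0<\epsilon<1$, let $\cL$ be a set of at most $N$ lines, and let $k_0$ be a field. There is a field $k\supset k_0$ with
\[
\trdeg_{k_0}k\le 1100/\epsilon^2\qquad\text{and}\qquad\sum_{p\in M_k}m_p^2\le\epsilon N^2 .
\]
\end{prop}

\begin{proof}
We have $\sum_pm_p(m_p-1)\le N^2$, and $m^2\le\frac32m(m-1)$ for $m\ge3$. So at most $150/\epsilon^2$ points have both $m_p\ge3$ and $m_p>\epsilon N/10$. Begin by adjoining their coordinates to $k_0$.

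Suppose that the required inequality fails for the current field $k$. For $\cL'\subset\cL$, define $m'_p$ and $M'_k$ with respect to $\cL'$, and for $L\in\cL'$ put
\[
\Phi=\sum_{p\in M_k'}m'_p(m'_p-1),\qquad w(L)=\sum_{p\in M'_k\cap L}(m_p'-1).
\]
For $\cL'=\cL$ we have $\Phi>\frac23\epsilon N^2$, and deleting $L$ lowers $\Phi$ by at most $3w(L)$. Delete lines with $w(L)<\epsilon N/5$, one at a time. The total loss is less than $\frac35\epsilon N^2$. So we reach a nonempty set $\cL'$ in which $w(L)\ge\epsilon N/5$ for every $L$.

We choose triples as in \cite{BDWY}. For each $m\ge3$ there is an idempotent Latin square $(i\circ j)$ of order $m$. The triples $\{i,j,i\circ j\}$, with $i\ne j$, contain each element $3(m-1)$ times and each pair six times. Take these triples of lines at every point of $M'_k$, and dualize. Theorem \ref{dgos} applies with $q=\lceil3\epsilon N/5\rceil$ and $l=6$, because $3(m'_p-1)\le3\epsilon N/10\le q/2$. So adjoining all lines of $\cL'$ to $k$ raises the transcendence degree by at most $80/\epsilon$.

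A point of $M'_k$ lies on at most one $k$-line. Therefore at least half of the lines counted by $w(L)$ were not $k$-lines, and we have gained at least $\epsilon N/10$ new $k$-lines. This can happen at most $10/\epsilon$ times. The total transcendence degree is at most $300/\epsilon^2+800/\epsilon^2$.
\end{proof}

\section{Third Key Tool: Degeneration to Lines}

Fix affine coordinates $x,y$ defined over $k$. For finite sets $X,Y\subset\C$ put
\[
f_X=\prod_{\xi\in X}(x-\xi),\qquad f_Y=\prod_{\upsilon\in Y}(y-\upsilon).
\]
The function $f_X/f_Y$ has small degree on $C_0$ when the correspondence defined by $C_0$ nearly matches $X$ with $Y$. We show that $X$ is then small. Below, $\sd$ is the symmetric difference and $\|\cdot\|$ is the $\ell^1$ norm.

\begin{prop}\label{iso}
Let $C_0$ have degree $d\ge1000$, with $c=\kappa_k(C_0)\le d/500$. Let $\Delta>0$, and let $B$ be a finite set of roots of unity. Suppose that
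\begin{enumerate}
\item the rational function $h=f_X/f_Y$ has degree at most $2d\Delta$ on $C_0$;
\item $|\zeta X\sd X|\le4\Delta$ for all $\zeta\in B$;
\item $\Delta\le3d\,|B|$.
\end{enumerate}
Then $|X|\le10^7\Delta$.
\end{prop}

\begin{proof}
\emph{Step 1: a valuation.} Let $f(x,y)$ be the affine equation of $C_0$, scaled so that its leading form $f_d$ has a coefficient equal to $1$. Let $k_1$ be the smallest field containing $k$ and the coefficients of $f_d$. Let $\mathbf v\in\C^D$, with $D=d(d+1)/2$, be the vector of the other coefficients. Since $d+D=\dim\PP(R_d)$,
\[
\trdeg_kk_1\ge d-c,\qquad\trdeg_{k_1}k_1(\mathbf v)\ge D-c .
\]
Factor $f_d=\ell_1\cdots\ell_d$ into linear forms over $k_1$. At least $d-c$ of their slopes are algebraically independent over $k$, and at most $c$ of these slopes are repeated. So there is a set $J$ of at least $d-2c$ indices such that the $\ell_j$, for $j\in J$, are simple factors whose slopes $\lambda_j$ are algebraically independent over $k$.

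Rescale $x$ and $y$ by a common factor that is transcendental over $k_1(\mathbf v)$, keeping $f_d$ fixed. Hypotheses (1)--(3) are unaffected. Let $Z\subset\mathbb A^D$ be the smallest $k_1$-variety containing the new vector $\mathbf v$. It has codimension at most $c$. It also contains the origin, since each entry of $\mathbf v$ has been multiplied by a positive power of a transcendental number.

Consider the map
\[
\pi:\mathbb A^d\to\mathbb A^D,\qquad \pi(\beta)=\prod_j(\ell_j-\beta_j)-f_d .
\]
As $\pi(0)=0$, the variety $\pi^{-1}(Z)$ is nonempty, so it has dimension at least $d-c$. The condition that $c+3$ given lines $\ell_j=\beta_j$, with $j\in J$, be concurrent has codimension $c+1$. Hence we can choose $\beta\in\pi^{-1}(Z)(k_1)$ so that no $c+3$ of these lines are concurrent.

By Chevalley's extension theorem, the specialization $\mathbf v\mapsto\pi(\beta)$ is induced by a valuation ring $(\cO,\m)$ of $\C$ containing $k_1$. Thus
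\[
f\in\cO[x,y],\qquad f\equiv\prod_j(\ell_j-\beta_j)\pmod{\m}.
\]
For $j\in J$, the line $\ell_j=\beta_j$ is the graph of an affine map $\phi_j$ over $k_1$ with slope $\lambda_j$.

\smallskip
\emph{Step 2: almost invariant measures.} Partition $\C$ into \emph{bounded classes} $\xi+\m$, for $\xi\in\cO$, and \emph{unbounded classes} $\xi(1+\m)$, for $\xi\notin\cO$. Invertible affine maps over $k_1$ permute the classes of each kind. On unbounded classes they act by multiplication by their slopes. Let $\mu_X(\alpha)=|X\cap\alpha|$ for a class $\alpha$, and define $\mu_Y$ in the same way. We claim that
\begin{equation}\label{sum}
\sum_{j\in J}\|\phi_{j*}\mu_X-\mu_Y\|\le4\deg h .
\end{equation}

Let $\alpha$ be unbounded and let $j\in J$. For $\xi\in\alpha$, the polynomial $\xi^{-d}f(\xi,\xi w)$ reduces to $f_d(1,w)$, which has $\lambda_j$ as a simple root. So $f(\xi,y)$ has exactly one root in $\phi_j\alpha$, and this root is simple. The same holds with $x$ and $y$ exchanged. Hence $W_{\alpha,j}=C_0\cap(\alpha\times\phi_j\alpha)$ is the graph of a bijection from $\alpha$ to $\phi_j\alpha$, and both coordinates are unramified at its points. It follows that
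\[
\sum_{p\in W_{\alpha,j}}\operatorname{ord}_ph=\mu_X(\alpha)-\mu_Y(\phi_j\alpha).
\]
The sets $W_{\alpha,j}$ are disjoint. So the unbounded classes contribute at most $2\deg h$ to \eqref{sum}.

For the bounded classes, use bars for residues. Extend the Gauss valuation of $\C(x)$ to an algebraic closure. For $j\in J$, the polynomial $f(x,\cdot)$ has a root with residue $\phi_j(\bar x)$. Since $f$ is irreducible, this root defines a valuation $w_j$ of $\C(C_0)$ for which $\bar y=\phi_j(\bar x)$. The $w_j$ are distinct. Multiply $h$ by a constant, dividing each factor $x-\xi$ with $\xi\notin\cO$ by $-\xi$, and likewise for $Y$. The residue of $h$ at $w_j$ is then
\[
\bar h_j=\prod_{\xi\in X\cap\cO}(\bar x-\bar\xi)\Big/\prod_{\upsilon\in Y\cap\cO}(\phi_j(\bar x)-\bar\upsilon).
\]
The bounded classes contribute at most $2\deg\bar h_j$ to the $j$-th term of \eqref{sum}. If $\bar h_j$ is not constant, then $w_j$ extends the Gauss valuation of $\C(h)$, with residue degree at least $\deg\bar h_j$. In a finite field extension, the residue degrees of the extensions of a valuation add up to at most the degree \cite[\S3.3]{EP}. Hence $\sum_j\deg\bar h_j\le\deg h$, and \eqref{sum} follows.

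The right side of \eqref{sum} is at most $8d\Delta$, and $|J|\ge0.9d$. So at least $d/2$ of the terms are at most $20\Delta$. Call their indices \emph{good}, and relabel so that $0$ is good. For an invertible affine map $\gamma$ over $k_1$ put $|\gamma|=\|\gamma_*\mu_X-\mu_X\|$. This function is subadditive and invariant under inversion. We have $|\psi_j|\le40\Delta$ for $\psi_j=\phi_0^{-1}\phi_j$ with $j$ good, and $|\zeta|\le4\Delta$ for multiplication by $\zeta\in B$.

The good lines are not all concurrent. So two of the maps, say $\psi_1$ and $\psi_2$, have different fixed points. Their commutator $\tau$ is a nontrivial translation, and $|\tau|\le160\Delta$.

\smallskip
\emph{Step 3: growth.} Put $N=|X|$. We may assume that $N\ge2\Delta$. Then $r=\lceil\sqrt{18N/\Delta}\,\rceil$ is at most $5\sqrt{N/\Delta}$. Let $\Theta$ be the set of maps
\[
\zeta\,\psi_j\,\psi_1^{i}\,\psi_2^{i'},\qquad\zeta\in B,\quad j\text{ good},\quad j\ne0,1,2,\quad0\le i,i'<r .
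\]
The $\lambda_j$ are algebraically independent, so these maps have pairwise distinct slopes. By (3),
\[
|\Theta|\ge|B|\,dr^2/3\ge\Delta r^2/9\ge2N .
\]
Each $\gamma\in\Theta$ is a product of at most $2r$ of the maps $\zeta$ and $\psi_j$. Hence
\[
|\gamma|\le400\sqrt{N\Delta},\qquad|\gamma\tau\gamma^{-1}|\le1000\sqrt{N\Delta}.
\]

We finish with the averaging argument of \cite{CS}. An unbounded class has distinct images under the elements of $\Theta$, and the support of $\mu_X$ has at most $N$ elements. So some $\gamma\in\Theta$ moves at least half of the unbounded mass off the support. This mass is therefore at most $800\sqrt{N\Delta}$. The maps $\gamma\tau\gamma^{-1}$ are distinct translations, so a bounded class has distinct images under them. In the same way, the bounded mass is at most $2000\sqrt{N\Delta}$. Thus $N\le2800\sqrt{N\Delta}$, and $N\le10^7\Delta$.
\end{proof}

\section{Proofs of the Main Theorems}

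\subsection{The lowest derivation comes from a pencil of lines}

\begin{prop}\label{key}
Let $C_0$ be as in Theorem \ref{main}, let $\cA$ be a set of $n$ lines, and write $C=C_0\cup\cA=V(F)$. Let $\delta_1,\delta_2\in\Der(F)$ have degrees $a\le b$, with
\begin{equation}\label{ab}
a+b\le n+d+d/500 .
\end{equation}
Suppose that no component of $C$ lies in both $\Gamma_{\delta_1}$ and $\Gamma_{\delta_2}$. Then $T_P(\delta_1)=0$ for some point $P$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{eigen}, we have $n\le3a$ and $m_p\le a+1$ for every $p$. Moreover each line of $\cA$ contains at most $b+1$ singular points of $C$. Put $\eta=10^{-9}$.

\smallskip
\emph{Step 1: there are many lines.} If $C_0\subset\Gamma_{\delta_1}$, then $f$ divides $T_P(\delta_1)\ne0$, so $a\ge d-1$. Otherwise Lemmas \ref{eigen}(2) and \ref{general}(1) give $0\le d(a-d+2)+2\kappa(C_0)$. In both cases $a\ge d-2$, and \eqref{ab} gives $n\ge0.99d$.

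Let $U$ be the set of points where $C_0$ meets a line of $\cA$. The same two lemmas, with \eqref{ab} and $a\ge n/3$, give
\begin{equation}\label{U}
|U|\le d(b-d+2)+2\kappa(C_0)\le d(n-a+d/400)\le0.67\,dn .
\end{equation}
By Lemma \ref{general}(3), $\sum_{p\in U}m_p\ge0.99\,dn$, so $\sum_{p\in U}(m_p-1)\ge0.32\,dn$. We also have $\sum_{p\in U}(m_p-1)^2\le n^2$. By Cauchy--Schwarz, more than $d^2/10$ points of $U$ have $m_p\ge2$.

By B\'ezout's theorem these points lie on no curve of degree $\lfloor d/10\rfloor$. They therefore impose at least $d^2/200$ conditions on $R_d$. They are defined over the field generated by the lines, which has transcendence degree at most $2n$. Hence $\kappa(C_0)+2n\ge d^2/200$. In particular
\begin{equation}\label{large}
n\ge d^2/500\qquad\text{and}\qquad 2d\le\eta n .
\end{equation}

\smallskip
\emph{Step 2: a small field contains few of the lines.} We claim:
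\begin{quote}
$(*)$ If $\trdeg_\Q k\le d/1000$ and $Q$ is any point, then at most $0.68n$ lines of $\cA$ are $k$-lines or pass through $Q$.
\end{quote}
Here $c=\kappa_k(C_0)\le d/500$. By Lemma \ref{general}(3), each such line contains at least $d-2c-5\ge0.99d$ points of $C_0$ that differ from $Q$ and lie on no other $k$-line. No point is counted in this way for two different lines. Indeed, neither line could be a $k$-line, so they would meet at $Q$. The claim now follows from \eqref{U}.

\smallskip
\emph{Step 3: two large pencils.} Proposition \ref{rigid} gives a field $k$ with
\begin{equation}\label{small}
\trdeg_\Q k\le1100\,\eta^{-4},\qquad\sum_{p\in M_k}m_p^2\le\eta^2n^2 .
\end{equation}
Call a line of $\cA$ \emph{moving} if it is not a $k$-line. A moving line contains at most one $k$-point. Call a point \emph{heavy} if $m_p\ge a-2\eta n$. Since $a\ge n/3$, there are at most three heavy points, and by \eqref{small} they are $k$-points.

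For $L\in\cA$, summing over the points where $L$ meets other lines of $\cA$ gives
\[
\sum_p(m_p-2)\ge(n-1)-(b+1)\ge a-2d\ge a-\eta n .
\]
If $L$ is moving and contains no heavy point, then the points of $M_k$ contribute at least $\eta n$ to this sum. By \eqref{small}, there are at most $\eta n$ such lines. So by $(*)$, for any point $Q$, at least $0.3n$ moving lines avoid $Q$ and contain a heavy point. In particular a heavy point $P'$ exists. Taking $Q=P'$, we find a second heavy point $P$ that lies on at least $0.15n$ moving lines.

Choose coordinates over $k$ with $P=(0:1:0)$ and $P'=(1:0:0)$, and work in the chart $z=1$. Apart from possibly the line at infinity, $\cA$ consists of vertical lines $x=\xi$ for $\xi\in X$, horizontal lines $y=\upsilon$ for $\upsilon\in Y$, and a set $\cS$ of $s$ graphs of invertible affine maps. Both $|X|$ and $|Y|$ lie between $a+1-3\eta n$ and $a+1$.

\smallskip
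\emph{Step 4: almost all lines are in the two pencils.} Write $T_P(\delta_1)=f_XH$, where $H\neq0$ and $\deg H\le3\eta n$. By Lemma \ref{eigen}(1), $H$ vanishes at every affine singular point of $C$ whose abscissa is not in $X$.

All but at most $3\eta n$ lines $L\in\cS$ are not components of $H$. Such a line meets the horizontal lines in $|Y|$ points, and at least $|Y|-3\eta n\ge|X|-6\eta n$ of these lie in $X\times Y$. Hence at least $n/10$ of them lie on moving vertical lines, and these points belong to $M_k$. By \eqref{small}, $(s-3\eta n)\,n/10\le\eta^2n^2$. Put $\Delta=s+2d$. Using \eqref{ab} and \eqref{large}, we obtain
\begin{equation}\label{sizes}
s\le4\eta n,\qquad\Delta\le5\eta n,\qquad|X|,|Y|\ge0.49n,\qquad b+1\le\min(|X|,|Y|)+\Delta .
\end{equation}

If the graph of $g$ is in $\cS$, it contains at least $|gX\cup Y|$ singular points of $C$. So $|gX\cup Y|\le b+1$, and
\begin{equation}\label{defect}
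|gX\sd Y|\le2\Delta .
\end{equation}

One of $\delta_1,\delta_2$ does not vanish along $C_0$. In our chart its coefficients have degree at most $b+1$. It is tangent to the vertical and horizontal lines, so it has the form $A_1f_X\partial_x+A_2f_Y\partial_y$ with $\deg A_i\le\Delta$. On $C_0$ we have $A_1f_Xf_x+A_2f_Yf_y=0$. If one $A_i$ vanished on $C_0$, both would, so neither does. Thus $f_X/f_Y=-A_2f_y/(A_1f_x)$ on $C_0$, and
\begin{equation}\label{degree}
\deg\big((f_X/f_Y)|_{C_0}\big)\le d(\Delta+d)\le2d\Delta .
\end{equation}

\smallskip
\emph{Step 5: the group of the remaining lines.} Suppose in this step that $s>d$, so that $\Delta\le3s$. Identify the lines of $\cS$ with affine maps, fix $g_0\in\cS$, and put $B=g_0^{-1}\cS$. By \eqref{defect}, $|\gamma X\sd X|\le4\Delta$ for $\gamma\in B$. We claim that $B$ generates a finite group.

Suppose that the group is infinite. Then for every $i\ge0$ it has an element $\gamma_i$ of word length $3i$ with respect to $B\cup B^{-1}$. Put $j=\lceil\eta n/s\rceil$, so that $\eta n\le js\le5\eta n$. The sets $\gamma_iB$, for $0\le i<j$, are disjoint. They provide at least $\eta n$ elements $\gamma$ of length at most $3j$, and for these
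\[
|g_0\gamma X\sd Y|\le12j\Delta+2\Delta\le190\,\eta n .
\]
Take $\lceil\eta n\rceil$ of the graphs of the maps $g_0\gamma$, together with the vertical and horizontal lines of $\cA$. Apply Proposition \ref{rigid} to this auxiliary arrangement, with $N=2n$, $\epsilon=\eta^2/4$ and $k_0=k$. We obtain a field $k'$ with $\trdeg_\Q k'<2\cdot10^{40}<d/1000$.

One of the chosen graphs contains at most $\eta n$ points of $M_{k'}$. It therefore contains at least $|X|-191\eta n\ge0.48n$ points of $X\times Y$ that are $k'$-points. The vertical and horizontal lines through these points are $k'$-lines of $\cA$, and there are at least $0.96n$ of them. This contradicts $(*)$ and proves the claim.

\smallskip
\emph{Step 6: conclusion.} If $s>d$, the finite group generated by $B$ fixes the barycentre of an orbit. Adjoin this point to $k$ and take it as the origin of the coordinate $x$. Then $B$ becomes a set of $s$ roots of unity. If $s\le d$, put $B=\{1\}$ instead. In both cases $\Delta\le3d|B|$ and $\kappa_k(C_0)\le d/500$. By \eqref{degree}, Proposition \ref{iso} applies and gives $|X|\le10^7\Delta\le0.05n$. This contradicts \eqref{sizes}.
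\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $\delta_1,\delta_2,G$ as in \eqref{det}. If a component of $C$ lies in both eigenschemes, then the square of its equation divides $FG$, so its equation divides $G$. As $t<d$, such components are lines, and there are at most $t$ of them. Discard them for the moment. If $n$ lines remain, then $a+b\le n+d+2t$. So Proposition \ref{key} gives a point $P$ with $T_P(\delta_1)=0$.

Return to the whole curve $C$ and take $P=(0:0:1)$. Write $F=VW$, where $V\in\C[x,y]$ is the product of the $m$ lines of $\cA$ through $P$. Then $W$ and $W_z$ are coprime. The equation $T_P(\delta_1)=0$ says that $\delta_1\equiv A\partial_z$ modulo $\delta_E$, for some form $A\ne0$. Tangency to $C$ forces $W$ to divide $A$. Since $W\partial_z\in\Der(F)$ and $a$ is minimal, $A$ is a scalar multiple of $W$. Thus $\deg C-m=a\le(\deg C-1+t)/2$, which is (1).

By \eqref{det}, $T_P(\delta_2)$ is a nonzero scalar multiple of $VG$. Let $p\in C\setminus\{P\}$ with $G(p)\ne0$. We may assume that $x(p)\neq0$. Use local coordinates $(u,v)$ at $p$, with $u=y/x-y(p)/x(p)$. Then $\delta_2(u)$ is a unit times $V$.

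If $\overline{Pp}\notin\cA$, the field $\delta_2$ is nonzero at $p$, tangent to $C$ and transverse to $\overline{Pp}$. So $C$ is smooth and transverse to that line at $p$. If $\overline{Pp}\in\cA$, then $\delta_2(u)$ is a unit times $u$, and Lemma \ref{local} applies. This proves (2). \qed

\subsection{Proof of Theorem \ref{criterion}}
Necessity is the case $t=0$ of Theorem \ref{main}. For $P\notin C_0$, sufficiency is \cite[Theorem 1.11]{DIPS}. The following argument also allows an arbitrary singularity at $P$.

Take $P=(0:0:1)$. Let $V\in\C[x,y]$ be reduced of degree $m>d^2$, and suppose that it vanishes on the finite set $V(f,f_z)$. Put $\delta=V_y\partial_x-V_x\partial_y$, so that $\delta(V)=0$. We claim that $\delta(f)\in(f,f_z)$. This complete intersection ideal is saturated, so the claim can be checked locally at its zeros.

At $P$, the ideal has colength less than $d^2$, while $\delta(f)$ vanishes to order at least $m-1\ge d^2$. Now let $p\ne P$ be a zero, in the chart $x=1$ say. Euler's formula gives $\delta(f)\equiv-mVf_y$ modulo $(f,f_z)$. The germ of $C_0\cup\overline{Pp}$ at $p$ is quasihomogeneous. This is the hypothesis when $C_0$ is singular at $p$, and otherwise the germ has two smooth branches. By Lemma \ref{local}, $Vf_y\in(f,f_z)$ locally. This proves the claim.

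Hence $\delta+H\partial_z\in\Der(Vf)$ for some form $H$ of degree $m-1$. Since
\[
\det(\delta_E,\ f\partial_z,\ \delta+H\partial_z)=\pm\,mVf ,
\]
the curve $Vf=0$ is free by Saito's criterion. \qed

\section{Examples}

\subsection{Curves that lines cannot make free}
We prove Corollary \ref{never}. The germ
\[
v^4+u^5+u^3v^2
\]
has Milnor number $12$ and Tjurina number $11$, so it is not quasihomogeneous. It is determined by its jet of order $13$.

Put $q=\binom{r+1}{2}+1$. Choose $q$ rational points such that no $q-1$ of them lie on a curve of degree less than $r$. Consider the forms of degree $d$ whose jet of order $13$ at each of these points is a scalar multiple of the germ above. For $d\ge14q$, this is a linear system over $\Q$ of codimension $104q$ with no other base points. A very general member $C_0$ has $\kappa(C_0)=104q$. By Bertini's theorem it has exactly these $q$ singularities.

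Let $d\ge\max(10^{44},104000\,q)$. Then $C_0$ is irreducible by Lemma \ref{general}. Suppose that $C_0\cup\cA$ has type $t<r$. By Theorem \ref{main}, every singular point of $C_0$ other than $P$ is a zero of a nonzero form of degree $t$. This contradicts the choice of the points. The case $r=1$, $q=2$ is the first assertion of the corollary. Taking $r=2$ gives curves with four singular points that lines can make neither free, nor nearly free, nor plus-one generated. \qed

\subsection{Very general smooth curves}
Let $\kappa(C_0)=0$ and $d\ge10^{44}$. By Theorem \ref{criterion}, $C_0$ can be made free by adding lines, but quadratically many lines are needed. Indeed, projection from any point $P$ has total ramification at least $d^2-d-2$. By Lemma \ref{general}(3), each line through $P$ accounts for at most $2$ of this, and the tangent line at $P$, if $P\in C_0$, for at most $1$. So Theorem \ref{main} shows that every free union $C_0\cup\cA$ contains at least $(d^2-d-3)/2$ concurrent lines.

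\subsection{Some generality is necessary}
The arrangement $xyz(x+y)(y+z)(x+z)(x+y+z)=0$ is free with exponents $(3,3)$. Write a basis in terms of $x\partial_x,y\partial_y,z\partial_z$, and substitute $(x^d,y^d,z^d)$ in the coefficients. Saito's criterion then shows that
\[
xyz(x^d+y^d)(y^d+z^d)(x^d+z^d)(x^d+y^d+z^d)=0
\]
is free with exponents $(2d+1,2d+1)$. This curve is the Fermat curve together with $3d+3$ lines, of which at most $d+2$ are concurrent. So Theorem \ref{main}(1) fails for some smooth curve in every degree.

\begin{remark}
The constants $10^{44}$ and $1/1000$ have not been optimized, and the method gives no example defined over a number field. It relies on the many moduli of $C_0$, so it does not settle Terao's conjecture for line arrangements. It also leaves open whether the lines in Corollary \ref{never} can be replaced by curves of any fixed degree.
\end{remark}

\end{document}
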